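\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ng}{\mathcal N}
\newcommand{\Mg}{\mathcal M}
\newcommand{\Ag}{\mathcal A}
\newcommand{\Og}{\mathcal O}
\newcommand{\Rg}{\mathcal R}
\newcommand{\Dg}{\mathcal D_\ast}
\newcommand{\Bb}{\mathbf B}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Pac}{P_{ac}}

\begin{document}

\title[Norms of functions of $(-\Delta)^m+V$]
{The $L^p$-$L^q$ norms of functions of higher order Schr\"odinger operators.\\ Arbitrary threshold singularities}
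\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=(-\Delta)^m+V$ on $\R^n$, $m\ge1$, $n\ge2$, with a real, rapidly decreasing potential, smooth if $n>2m$. We determine the norm of $f(H)\Pac$ from $L^p$ to $L^q$ for every bounded Borel function $f$, up to constants independent of $f$. No spectral assumption is made, and $p,q$ need not lie in the range where the wave operators are bounded. The norm is comparable to that of the Fourier multiplier $f((-\Delta)^m)$ plus the norms of the images of finitely many fixed test functions. This holds for all $1<p,q<\infty$ if $n=2$, and apart from finitely many values of $p$ and $q$ in general. When $p\le 2\le q$, and for all $p,q$ in the plane, we express the additional terms through one explicit radial function and finitely many integrals of $f$.
\end{abstract}

\maketitle

\section{Introduction, Theorems}

Let $m\ge1$ and $n\ge2$ be integers. This paper concerns the self-adjoint operator
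\[
H=H_0+V(x),\qquad H_0=(-\Delta)^m,
\]
in $L^2(\R^n)$, where $V$ is real and
\begin{equation}\label{V}
\la x\ra^NV\in L^\infty(\R^n)\ \text{ for all }N;\qquad V\in\mathcal S(\R^n)\ \text{ if }n>2m .
\end{equation}
We assume \eqref{V} throughout. Two facts from short range scattering theory (\cite{Ag}, \cite[Chapter XIV]{Ho}) will be used:
\begin{itemize}
\item $L^2$ is the orthogonal sum of the closed span $\mathcal H_{pp}$ of the eigenfunctions of $H$ and the absolutely continuous subspace. We write $\Pac$ for the projection onto the latter.
\item The wave operators $W_\pm=\text{s-}\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ are isometries onto $\Pac L^2$, and
\begin{equation}\label{inter}
f(H)\Pac=W_\pm f(H_0)W_\pm^\ast .
\end{equation}
\end{itemize}
Here and below $f$ is a bounded Borel function on $[0,\infty)$. For a bounded operator $A$ on $L^2$ we set
\[
\|A\|_{p,q}=\sup\{\|Au\|_q\colon u\in L^2\cap L^p,\ \|u\|_p\le1\}\in[0,\infty].
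\]
The relation $X\lesssim Y$ means $X\le CY$ with $C$ independent of $f$, and $X\simeq Y$ means $X\lesssim Y\lesssim X$. Following \cite{GY}, we call an operator a GOP if it is bounded on every $L^p$, $1<p<\infty$. If $W_\pm$ are GOPs, then
\begin{equation}\label{transfer}
\|f(H)\Pac\|_{p,q}\simeq\|f(H_0)\|_{p,q},\qquad 1<p,q<\infty .
\end{equation}
Galtbayar and Yajima \cite{GY} proved this for $m=n=2$, when $H$ is regular at zero and has no positive eigenvalues.

Comparisons like \eqref{transfer} are the main purpose of the $L^p$ theory of wave operators, which began with Yajima \cite{Y1}. For $m=1$ the effect of a singularity at zero was studied in \cite{GG1,Y2,Y3,CMY}, among other papers. For $m\ge2$ the regular case was treated in \cite{GG2,EG,GY} and zero eigenvalues in \cite{EGL}. Cheng, Soffer, Wu and Yao \cite{CSWY1,CSWY2} treated all types of singularities for $n\le4m$, in the absence of positive eigenvalues. These works show that a singularity may confine the $L^p$-boundedness of $W_\pm$ to a bounded interval of $p$. The interval can be as small as $(1,2]$, for instance for $\Delta^2+V$ on $\R^2$, and then the transfer by \eqref{inter} gives nothing beyond $p=q=2$. Outside the interval, particular functions have been studied by separate methods, such as $e^{-itH}$ in \cite{LSY} and $e^{-tH}$ in \cite{DS}. Our aim is to find what replaces \eqref{transfer} for all $f$.

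Let $\Ng$ be the space of distributional solutions of $H\psi=0$ which lie in $L^q$ for some $1<q<\infty$, and let $\Ng_q=\Ng\cap L^q$. We shall see that $\Ng$ and $\mathcal H_{pp}$ are finite dimensional, and that each $\psi\in\Ng$ either decreases rapidly or satisfies
\begin{equation}\label{order}
\psi(x)=|x|^{-k}Y(x/|x|)+O(|x|^{-k-1}),\qquad |x|\to\infty,
\end{equation}
with an integer $k\ge1$ and $Y\neq0$.

\begin{definition}
We call $k$ the \emph{order} of $\psi$ and $Y$ its \emph{profile}. A rapidly decreasing $\psi$ has order $\infty$. We say that $\psi$ is a \emph{resonance} if $k\le n/2$. An exponent $q$ is \emph{critical} if $q>2$ and $n/q$ is the order of a resonance.
\end{definition}

Thus $\psi\in L^q$ if and only if $k>n/q$. Solutions which do not decay are often also called resonances, but they play no role here. There are no critical exponents if $n=2$ or $n\ge4m$. For $m=1$ the only possibility is $n=q=3$.

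Fix a real basis $\{\psi_j\}$ of $\Ng$ such that, for each $k$, the $\psi_j$ of order $\ge k$ span the solutions of order $\ge k$, and such that the $\psi_j\in L^2$ are orthonormal. Fix real \emph{test functions} $\phi_j\in C_0^\infty(\R^n)$ with $(\psi_i,\phi_j)=\delta_{ij}$ which are orthogonal to all eigenfunctions with non-zero eigenvalues. Here $(u,w)=\int u\overline w\,dx$. The main result is the following.

\begin{theorem}\label{main}
Let $1<p,q<\infty$, and suppose that neither $p'=p/(p-1)$ nor $q$ is critical. Then
\[
\|f(H)\Pac\|_{p,q}\simeq\|f(H_0)\|_{p,q}
+\sum_j\big(\|f(H)\Pac\phi_j\|_q+\|f(H)\Pac\phi_j\|_{p'}\big).
\]
\end{theorem}

The sum can be evaluated in terms of the free operator. Let $s$ be the largest of $0$ and the numbers $\min(k,n-k)$, where $k$ runs over the orders of the $\psi_j$. If $s\ge1$, define $b$ as follows:
\begin{itemize}
\item $b=-1$ if $s=n/2$;
\item $b=1$ if $s<n/2$ and there are solutions of orders $s$ and $n-s$ whose profiles are not orthogonal in $L^2(\mathbb S^{n-1})$;
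\item $b=0$ otherwise.
\end{itemize}
Let $\chi$ be a smooth radial function, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $\chi_{\le a}(\xi)=\chi(\xi/a)$ and $\chi_{\ge a}=1-\chi_{\le a}$, and define $\Phi\in L^2$ by
\[
\hat\Phi(\xi)=w(|\xi|)\chi_{\le1/4}(\xi),\qquad w(\lam)=\lam^{-s}|\log\lam|^b .
\]

\begin{theorem}\label{explicit}
{\rm(1)} If $s=0$, then \eqref{transfer} holds.

\noindent{\rm(2)} Let $s\ge1$ and $1<p\le2\le q<\infty$, with $p'$ and $q$ not critical. Then
\[
\|f(H)\Pac\|_{p,q}\simeq\|f(H_0)\|_{p,q}+\|f(H_0)\Phi\|_q+\|f(H_0)\Phi\|_{p'}
+\sum_{i,j}\Big|\int f\,d\rho_{ij}\Big|,
\]
where $\rho_{ij}$ is the spectral measure of $H$ for the pair $\Pac\phi_i$, $\Pac\phi_j$.
\end{theorem}

In the plane, $s=0$ unless $H$ has a resonance, that is, a solution of order $1$. In that case $w(\lam)=(\lam|\log\lam|)^{-1}$. The next theorem covers the remaining exponents, so the description is complete for $n=2$.

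\begin{theorem}\label{plane}
Let $n=2$ and suppose that $H$ has a resonance. If $1<p<\infty$ and $1<q<2$, then
\[
\|f(H)\Pac\|_{p,q}\simeq\|f(H_0)\|_{p,q}+\inf_{c\in\C}\big(|c|+\|(f(H_0)-c)\Phi\|_q\big).
\]
If $2<p<\infty$ and $1<q<\infty$, the same holds with the last norm taken in $L^{p'}$.
\end{theorem}

In particular, under these assumptions $f(H)\Pac$ is bounded on $L^p(\R^2)$, $1<p<2$, if and only if $f(H_0)$ is bounded there and $(f(H_0)-c)\Phi\in L^p$ for some constant $c$.

These results rest on a theorem about the wave operators. Put
\[
\Pi_q=0\quad(q\le2),\qquad \Pi_qu=\sum_{\psi_j\in L^q}(u,\phi_j)\psi_j\quad(q>2).
\]

\begin{theorem}\label{wave}
{\rm(1)} For $1<q<\infty$, the operator $(1-\Pi_q)W_\pm$ is bounded on $L^q$ if and only if $q$ is not critical.

\noindent{\rm(2)} If $1<p<2$ and $p'$ is not critical, then $W_\pm$ is an isomorphism of $L^p$ onto the annihilator in $L^p$ of $\mathcal H_{pp}+\Ng_{p'}$.
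\end{theorem}

The closest earlier result is due to Yajima \cite{Y2}. For $m=1$ and $n=3$ or $n\ge5$, he found explicit finite rank corrections which make $W_\pm$ bounded on $L^q$ for large $q$. See also \cite{CMY} for $m=1$ with an eigenvalue and no resonance. Statement (1) extends this phenomenon to all $m\ge1$, $n\ge2$ and all singularities. Here are two examples of the use of Theorems \ref{explicit} and \ref{plane}.

\begin{corollary}\label{rates}
The following hold uniformly for large $t>0$.

\noindent{\rm(1)} If $s\ge1$ and $n/s<q<\infty$, then
\[
\|e^{-itH}\Pac\|_{q',q}\simeq
\begin{cases}t^{-(n-2s)/2m}(\log t)^{2b},&s<n/2,\\ (\log t)^{-1},&s=n/2.\end{cases}
\]
{\rm(2)} If $n=2$, $H$ has a resonance, $1<p<\infty$ and $p\ne2$, then
\[
\|e^{-tH}\Pac\|_{p,p}\simeq t^{|2/p-1|/2m}(\log t)^{-1}.
\]
\end{corollary}

We do not treat the exponents $1$ and $\infty$, and we give no norm formula at critical exponents. Condition \eqref{V} is stronger than the condition on $V$ in \cite{GY}; we have not tried to weaken it.

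As $W_+u=\overline{W_-\overline u}$, it is enough to study $W=W_-$. The Fourier transform is unitary, and $\Dg$ is the space of $u$ with $\hat u\in C_0^\infty(\R^n\setminus\{0\})$. It is dense in $L^2\cap L^q$ for $1<q<\infty$. We write $\tau_y$ for translation by $y$, $e_\xi(x)=e^{ix\xi}$, and $V=Uv^2$ with $v=|V|^{1/2}$ and $U=\pm1$. The spherical mean $P_{rad}$ is a GOP. A smooth Banach space valued function $F$ of $\xi\ne0$ belongs to $S^\sigma$ if $\|\partial^\gamma F(\xi)\|\le C_\gamma|\xi|^{\sigma-|\gamma|}$ near $0$ for all $\gamma$.

Section 2 contains preliminary material and \S3 deals with positive energies. In \S4 we estimate the generalized eigenfunctions at low energy. Instead of computing the threshold expansion case by case as in \cite{JN,GY,CSWY2}, we use only its existence, and self-adjointness supplies the bounds. Theorem \ref{main} is proved in \S5, and the remaining proofs are completed in \S6. The appendix proves a criterion for $L^q$-boundedness.

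\section{Preliminaries}

\subsection{The free resolvent}
Let $\Sigma=\{\lam\ne0\colon0\le\arg\lam\le\pi/2m\}$. We write $R_0(\lam)=(H_0-\lam^{2m})^{-1}$, meaning the boundary value from $\Sigma$ when $\lam>0$, and $R(\lam)=(H-\lam^{2m})^{-1}$. By partial fractions,
\[
R_0(\lam)=\frac1{m\lam^{2m-2}}\sum_{\zeta^m=1}\zeta\,(-\Delta-\zeta\lam^2)^{-1}.
\]
Hence its convolution kernel has the form $\Rg(\lam,x)=\lam^{n-2m}G(\lam|x|)$, and the classical properties of Hankel functions give the following. The function $G$ and its derivatives are bounded in $\Sigma\cap\{|z|\ge1\}$. For $r\ge1$, $e^{-ir}G(r)$ is a symbol of order $-(n-1)/2$. Finally
\begin{equation}\label{series}
\Rg(\lam,x)=\sum_{j\ge0}\lam^{2mj}E_j(x)+\sum_{j\ge0}(a_j+a_j'\log\lam)\lam^{n-2m+2j}|x|^{2j},
\end{equation}
where $E_j(x)=|x|^{2m(j+1)-n}(c_j+c_j'\log|x|)$. Here $E=E_0$ is a fundamental solution of $H_0$, and $c_0'=0$ unless $2m-n$ is even and non-negative. We also write $E$ for convolution with $E$.

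We consider
\[
\Mg(\lam)=U+vR_0(\lam)v
\]
as an operator on $L^\infty(\R^n)$. Since $v$ decreases rapidly, $\Mg$ is smooth on $\Sigma$ and holomorphic in the interior. The operators $vR_0(\lam)v$ and $vEv$ are compact by the Arzel\`a--Ascoli theorem.

The kernel of $(H_0+1)^{-1}$ belongs to $L^1\cap L^{1+\ep}$. Iterating the identity $u=(H_0+1)^{-1}\{(H-z)u+(1+z-V)u\}$ finitely many times, we get
\begin{equation}\label{elliptic}
\|u\|_\infty\le C(\|u\|_r+\|(H-z)u\|_\infty),\qquad 1<r<\infty,
\end{equation}
uniformly for bounded $z$. For $\lam$ in the interior of $\Sigma$ the resolvent equation gives
\begin{equation}\label{Minv}
\Mg(\lam)^{-1}=U-UvR(\lam)vU,\qquad \Mg(\lam)^{-1}vR_0(\lam)=UvR(\lam).
\end{equation}
By \eqref{elliptic}, for such $\lam$ in a bounded set,
\begin{equation}\label{apriori}
\|\Mg(\lam)^{-1}\|_{\Bb(L^\infty)}\le C(\operatorname{Im}\lam^{2m})^{-1}.
\end{equation}

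We shall twice reduce the inversion to finite dimensions. Suppose that $\Mg=\Mg_1+F$, where $\Mg_1(\lam)$ is invertible and the range of $F(\lam)$ lies in a fixed finite dimensional space $\mathcal Z$. Let $Q=(1+F\Mg_1^{-1})|_{\mathcal Z}$. Then $\Mg$ is invertible if and only if $\det Q\ne0$, and in that case
\begin{equation}\label{reduce}
\Mg^{-1}=\Mg_1^{-1}(1-Q^{-1}F\Mg_1^{-1}),\qquad Q^{-1}=\Mg_1\Mg^{-1}|_{\mathcal Z}.
\end{equation}

\subsection{Zero energy solutions}
We write $\mu_\alpha(g)=\int x^\alpha g(x)dx$ and, for a given $q$,
\[
d=2m-n/q' .
\]

\begin{lemma}\label{zero}
{\rm(1)} $\dim\Ng<\infty$. Each $\psi\in\Ng$ is bounded. It either decreases rapidly, or satisfies \eqref{order} with $k\ge\max(1,n-2m)$ and $\partial^\gamma\psi=O(|x|^{-k-|\gamma|})$ for $|\gamma|<2m$.

\noindent{\rm(2)} Let $n/q\notin\Z$. Suppose that $h\in L^\infty$, $(U+vEv)h=0$, and $\mu_\alpha(vh)=0$ for $|\alpha|<d$. Then $\psi=-Evh$ belongs to $\Ng_q$, and $\hat\psi(\eta)=-|\eta|^{-2m}\widehat{vh}(\eta)$.
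\end{lemma}

\begin{proof}
If $g$ is bounded and decreases rapidly, Taylor's formula gives
\begin{equation}\label{multipole}
Eg\sim\sum_\alpha\frac{(-1)^{|\alpha|}}{\alpha!}\mu_\alpha(g)\,\partial^\alpha E,\qquad|x|\to\infty .
\end{equation}
This expansion may be differentiated $2m-1$ times. For $|\alpha|>2m-n$ the function $\partial^\alpha E$ is homogeneous of degree $2m-n-|\alpha|$.

(1) By \eqref{elliptic}, $\psi$ is bounded. The tempered distribution $\psi+EV\psi$ is annihilated by $H_0$, so it is a polynomial $P$. Since $\psi\in L^q$, $P$ equals the sum of the terms with $|\alpha|\le2m-n$ in \eqref{multipole} for $g=V\psi$. This gives the asymptotics and $\deg P\le2m$. The map $\psi\mapsto h=Uv\psi$ is injective, because $H_0$ has no null vectors in $L^q$. As $(U+vEv)h=vP$ and $U+vEv$ is Fredholm, $\dim\Ng<\infty$.

(2) We have $v\psi=Uh$, so $H_0\psi=-vh=-V\psi$. Since $d=2m-n+n/q\notin\Z$, \eqref{multipole} shows that $\psi\in L^q$. The function $-|\eta|^{-2m}\widehat{vh}$ lies in $L^1+L^2$ and agrees with $\hat\psi$ for $\eta\ne0$. Its inverse transform differs from $\psi$ by a polynomial in $L^q+L^2+C_0$, which must vanish.
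\end{proof}

\subsection{Stationary representation formula}
In Lemma \ref{embedded} we show that $\Mg(\lam)$, $\lam>0$, is invertible unless $\lam^{2m}$ is an eigenvalue. Put
\[
h_\xi=\Mg(|\xi|)^{-1}(ve_\xi),\qquad e(\cdot,\xi)=e_\xi-R_0(|\xi|)vh_\xi .
\]
The $e(\cdot,\xi)$ are the usual generalized eigenfunctions. If $u\in\Dg$ and $|\xi|^{2m}$ is not an eigenvalue for $\xi\in\operatorname{supp}\hat u$, then (\cite{Ag,Ho})
\begin{equation}\label{stat}
Wu(x)=(2\pi)^{-n/2}\int e(x,\xi)\hat u(\xi)\,d\xi .
\end{equation}
For a function $N(\eta,\xi)$ define $\Omega(N)$ on $\Dg$ by
\[
\widehat{\Omega(N)u}(\eta)=(2\pi)^{-n/2}\int\frac{N(\eta,\xi)\hat u(\xi)}{|\eta|^{2m}-|\xi|^{2m}-i0}\,d\xi .
\]
When $N(\eta,\xi)=\hat g_\xi(\eta)$ we write $\Omega[g]$. Thus \eqref{stat} reads $W=1-\Omega[vh]$.

\subsection{A criterion for boundedness}
For functions of $(\eta,\xi)$ we use the variables
\[
\lam=|\xi|,\qquad\nu=|\eta|,\qquad\kappa=\nu/\lam .
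\]
Fix a large integer $L=L(n)\ge2n+2$. We write $N=\Og(F)$ if $\nu^{|\beta|}\lam^{|\gamma|}|\partial_\eta^\beta\partial_\xi^\gamma N|\le CF$ for $|\beta|+|\gamma|\le L$ and $\eta,\xi\neq0$. The next lemma is proved in the appendix.

\begin{lemma}\label{criterion}
Let $1<q<\infty$ and $0<\ep<1$.

\noindent{\rm(1)} If $N=\Og\big(\lam^{2m-n}(\kappa^{d-\ep}+\kappa^{d-2m+\ep})\big)$, then $\Omega(N)$ is bounded on $L^q$.

\noindent{\rm(2)} If $\lam^{|\gamma|}\|\partial_\xi^\gamma F_\xi\|_q\le C\lam^{-n/q}\min(\lam,\lam^{-1})^\ep$ for $|\gamma|\le n+1$, then $u\mapsto\int F_\xi\,\hat u(\xi)d\xi$ is bounded on $L^q$.
\end{lemma}

\section{Positive energies}

\subsection{Embedded eigenvalues}

\begin{lemma}\label{embedded}
For $\lam>0$, $\Mg(\lam)$ is invertible if and only if $\lam^{2m}$ is not an eigenvalue. The positive eigenvalues have finite multiplicity and do not accumulate in $(0,\infty)$. The function $h_\xi$ extends to a smooth $L^\infty$-valued function of $\xi\ne0$, and \eqref{stat} holds for all $u\in\Dg$.
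\end{lemma}

\begin{proof}
Fix $\lam_0>0$. As $\Mg(\lam_0)$ is Fredholm of index zero, \eqref{reduce} applies near $\lam_0$ with a constant $F$. By \eqref{apriori}, $Q(\lam_0+it)^{-1}=O(1/t)$, so $\det Q$ vanishes at most to finite order at $\lam_0$. Consider the functions which are smooth on a closed half disc centred at $\lam_0$ and holomorphic inside. If such a function vanishes at $\lam_0$, it is $\lam-\lam_0$ times another one. Hence Cramer's rule and \eqref{apriori} give
\[
\Mg(\lam)^{-1}=(\lam-\lam_0)^{-1}B(\lam)
\]
near $\lam_0$, with $B$ smooth and $B(\lam_0)$ of finite rank. By \eqref{Minv} and the spectral theorem, $B(\lam_0)=cUvPvU$, where $c\ne0$ and $P$ is the projection onto $\ker(H-\lam_0^{2m})$. An eigenfunction $\varphi$ cannot satisfy $v\varphi=0$, since $H_0$ has no eigenvalues. So $B(\lam_0)$ and $P$ have the same rank, and the first two assertions follow.

If $\varphi\in PL^2$, then $\widehat{V\varphi}=-(|\eta|^{2m}-\lam_0^{2m})\hat\varphi$. Here $\widehat{V\varphi}$ is smooth and $\hat\varphi\in L^2$, so $\widehat{V\varphi}$ vanishes on $|\eta|=\lam_0$. Thus $B(\lam_0)ve_\xi=cUvPVe_\xi=0$ for $|\xi|=\lam_0$, and $h_\xi$ is smooth across this sphere. Formula \eqref{stat} extends to $\Dg$ by approximating $\hat u$ in $L^2$ within a fixed compact support.
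\end{proof}

\subsection{High energies}

\begin{lemma}\label{high}
$H$ has no large eigenvalues. There is a smooth $L^\infty$-valued function $\tilde h_\xi$ of $\xi\neq0$, equal to $h_\xi$ for $|\xi|\le2$, such that $W+\Omega[v\tilde h]$ is a GOP and
\[
\|\partial^\gamma\tilde h_\xi\|_\infty\le C_\gamma|\xi|^{-L-n}\qquad\text{for }|\xi|\ge1\text{ and all }\gamma .
\]
\end{lemma}

\begin{proof}
Let $A(\lam)=-UvR_0(\lam)v$. For $\lam\ge1$ and every $l$, the weighted resolvent estimates (\cite{Ag,FSWY}) give $\|\partial_\lam^lA(\lam)\|_{\Bb(L^2)}\le C_l\lam^{-1}$. Null vectors of $\Mg(\lam)$ decrease rapidly, so there are none for large $\lam$. The same estimate shows that all derivatives of $h_\xi$ are bounded in $L^2$ for $|\xi|\ge1$.

The kernel of $\partial_\lam^lA(\lam)$ is at most $C_l\lam^n|x-y|^{1-n}\la x-y\ra^{-2}$. By Young's inequality a product of $n$ such operators maps $L^2$ to $L^\infty$ with norm $O(\lam^{n^2})$. Now $h_\xi=\sum_{j<J}A^jUve_\xi+A^Jh_\xi$, and the derivatives of the last term are $O(\lam^{n^2+n-J})$ in $L^\infty$. We take $J$ large and put
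\[
\tilde h_\xi=h_\xi-\chi_{\ge2}(\xi)\sum_{j<J}A(|\xi|)^jUve_\xi .
\]
It remains to see that each $\Omega[(VR_0)^jVe_\xi]\,\chi_{\ge2}(D)$ is a GOP. The first factor is, up to sign, a term of the Born series of $W$. For $n>2m$ and $V\in\mathcal S$, each such term is bounded on all $L^p$, without any spectral assumption. This is proved in \cite[\S2]{Y1} for $m=1$ and in \cite[Theorem 2.1]{EG} for $m\ge2$.

For $n\le2m$ we use the argument of \cite[\S3]{GY}. The operator equals a constant times
\[
\int\prod_{i=0}^jV(y_i)\;\tau_{y_0}\,\Omega(\lam^{2m-n})\,|D|^{n-2m}\chi_{\ge2}(D)\prod_{i=1}^j\Rg(|D|,y_{i-1}-y_i)\,\tau_{-y_j}\,dy_0\cdots dy_j .
\]
Since $d-2m<0<d$, Lemma \ref{criterion} shows that $\Omega(\lam^{2m-n})$ is a GOP. By Minkowski's inequality it is enough to prove
\[
\|G(|y||D|)\chi_{\ge1}(D)\|_{\Bb(L^p)}\le C\la\log|y|\ra .
\]
The part with the factor $\chi(|y|\xi)$ obeys this bound by \eqref{series} and Mikhlin's theorem. The other part is $\chi_{\ge1}(\xi)$ times a dilate of $G(|\xi|)\chi_{\ge1}(\xi)$. The latter defines a GOP, since $e^{i|D|}|D|^{-(n-1)/2}\chi_{\ge1/2}(D)$ is a GOP by Peral's theorem \cite{Pe}.
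\end{proof}

\section{Threshold expansion of $\Mg(\lam)^{-1}$}

Let $\Ag$ be the class of Banach space valued functions $F$, defined and smooth for small $\lam\in\Sigma$ and holomorphic in the interior, which have an asymptotic expansion
\[
F(\lam)\sim\sum_{j\ge j_0}\lam^jF_j(\log\lam),\qquad\lam\to0 .
\]
Here $j\in\Z$, each $F_j$ is a finite sum of constant vectors times scalar rational functions, and the expansion may be differentiated any number of times. The class is closed under products. A scalar $F\in\Ag$ with non-zero expansion has $1/F\in\Ag$.

If the expansion of $F\in\Ag$ is not zero, then $\|F(\lam)\|\simeq|\lam|^j|\log\lam|^l$ for some integers $j,l$, uniformly in $\arg\lam$. Let $\Gamma$ be the ray $\arg\lam=\pi/4m$, on which $\lam^{2m}$ is purely imaginary. It follows that
\begin{equation}\label{ray}
F\in\Ag,\quad F(\lam)=O(|\lam|^\sigma)\text{ on }\Gamma\quad\Longrightarrow\quad F(|\xi|)\in S^\sigma .
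\end{equation}

Expansions like the next one go back to Murata \cite{Mu}. Compare also \cite{MS,CD}, where they are derived from a Fredholm theorem.

\begin{lemma}\label{expansion}
$\Mg(\lam)$ is invertible for small $\lam\in\Sigma$, and $\Mg^{-1}\in\Ag$. Moreover $\dim\mathcal H_{pp}<\infty$.
\end{lemma}

\begin{proof}
If the series of $G(z)$ is truncated at a high order $K$, the remainder and its derivatives by $z\partial_z$ are $O(|z|^{K-1})$ near $0$ and grow at most polynomially. As $v$ decreases rapidly, \eqref{series} shows that $\Mg\in\Ag$.

The finitely many terms of the second sum in \eqref{series} with $n-2m+2j\le0$ give operators with range in a fixed finite dimensional space. The rest of $\Mg$ is $U+vEv+O(\lam\log\lam)$, and $U+vEv$ becomes invertible after a change of finite rank. So \eqref{reduce} applies with $F\in\Ag$ and, by the Neumann series, $\Mg_1^{-1}\in\Ag$. By \eqref{apriori}, $Q^{-1}=O(|\lam|^{-2m})$ on $\Gamma$. Hence the expansion of $\det Q$ is not zero, and Cramer's rule gives $\Mg^{-1}\in\Ag$.

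An eigenfunction $\varphi$ with a negative eigenvalue $\lam^{2m}$ gives the null vector $Uv\varphi$ of $\Mg(\lam)$. Together with Lemma \ref{embedded} this shows that eigenvalues do not accumulate at $0$. The last assertion now follows from Lemmas \ref{zero}, \ref{embedded} and \ref{high}.
\end{proof}

\begin{proposition}\label{moments}
We have $h_\xi\in S^{-2m}\cap S^{-n/2}$ and
\begin{gather}
\mu_\alpha(vh_\xi)\in S^{2m-n-|\alpha|}\quad\text{for all }\alpha,\label{mom}\\
(U+vEv)h_\xi\in S^{-\ep}\quad\text{for all }\ep>0.\label{approx}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{apriori} and \eqref{ray}, $\Mg(|\xi|)^{-1}\in S^{-2m}$, so $h_\xi\in S^{-2m}$. For $\lam\in\Gamma$ put $u_\beta=x^\beta\chi(|\lam|x)$ and $f_\beta=(H_0-\lam^{2m})u_\beta$. By scaling,
\[
\|f_\beta\|_2\le C|\lam|^{2m-|\beta|-n/2},\qquad\|f_\beta\|_\infty\le C|\lam|^{2m-|\beta|}.
\]
By \eqref{Minv} and the symmetry of the kernel of $R_0$,
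\[
\Mg^{-1}vu_\beta=UvRf_\beta,\qquad
\int u_\alpha\,v\Mg^{-1}vu_\beta\,dx=\int f_\alpha\,(R_0-R)f_\beta\,dx .
\]
On $\Gamma$ both resolvents have $L^2$ operator norm at most $|\lam|^{-2m}$. Also $v(x^\beta-u_\beta)=O(|\lam|^\infty)$ in $L^1\cap L^\infty$. Using \eqref{elliptic} and then \eqref{ray}, we obtain
\[
\Mg(|\xi|)^{-1}(vx^\beta)\in S^{-|\beta|-n/2},\qquad
\mu_\alpha\big(v\Mg(|\xi|)^{-1}(vx^\beta)\big)\in S^{2m-n-|\alpha|-|\beta|}.
\]
Now insert $ve_\xi=\sum_{|\beta|<K}(i\xi)^\beta vx^\beta/\beta!+S^K$ with $K$ large. This gives $h_\xi\in S^{-n/2}$ and \eqref{mom}.

Finally, $(U+vEv)h_\xi=ve_\xi-v(R_0(\lam)-E)vh_\xi$. Insert \eqref{series}, truncated so that the remainder contributes an element of $S^0$. The terms $\lam^{2mj}vE_jvh_\xi$, $j\ge1$, lie in $S^0$. The convolution of $\lam^{n-2m+2j}|x|^{2j}$ with $vh_\xi$ is a polynomial whose coefficients involve only moments of order at most $2j$. By \eqref{mom} these coefficients lie in $S^0$. The factor $\log\lam$ costs $\lam^{-\ep}$, and \eqref{approx} follows.
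\end{proof}

\section{Simplifying $W$ modulo zero energy solutions}

\subsection{The unbounded part of $W$}

\begin{proposition}\label{structure}
Let $1<q<\infty$, $q\ne2$ and $n/q\notin\Z$. Then
\[
Wu=Bu+(2\pi)^{-n/2}\int\psi_\xi\,\hat u(\xi)\,d\xi,\qquad u\in\Dg,
\]
where $B$ is bounded on $L^q$ and $\psi_\xi$ is a smooth $\Ng_q$-valued function of $\xi\ne0$ which vanishes for $|\xi|\ge2$. If $q<2$, one can take $\psi_\xi=0$.
\end{proposition}

\begin{proof}
Fix $\ep>0$ with $2\ep<\operatorname{dist}(n/q,\Z)$.

\textbf{Step 1. Splitting $\tilde h$.} Let $q>2$, and define on $L^\infty$
\[
\Lambda h=\big((U+vEv)h,\ (\mu_\alpha(vh))_{|\alpha|<d}\big).
\]
This is a compact perturbation of the isometry $h\mapsto(Uh,0)$. Hence $\ker\Lambda$ is finite dimensional, and $\|(1-\pi)h\|_\infty\le C\|\Lambda h\|$ for a bounded projection $\pi$ onto it. By Proposition \ref{moments}, $\Lambda h_\xi\in S^{\ep-n/q}$. Put
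\[
g^0_\xi=\chi(\xi)\,v\pi h_\xi,\qquad g^1_\xi=v\tilde h_\xi-g^0_\xi .
\]
If $q<2$, put $g^0=0$ and $g^1=v\tilde h$, and recall that $h_\xi\in S^{-n/2}$. In both cases, in every norm $\|\la x\ra^K\cdot\|_\infty$,
\begin{equation}\label{g01}
g^1_\xi\in S^{\ep-n/q},\qquad\lam^{2m}g^0_\xi\in S^0 .
\end{equation}
For $|\alpha|<d$ we have $\mu_\alpha(g^0_\xi)=0$. For $|\alpha|>d$ we have $S^{\ep-n/q}\subset S^{2m-n-|\alpha|}$. Therefore \eqref{mom} holds for $g^0$ and $g^1$ separately.

\textbf{Step 2. Removing the zero energy solution.} By Lemma \ref{zero} (2), $-\nu^{-2m}\hat g^0_\xi(\eta)$ is the Fourier transform of some $\psi_\xi\in\Ng_q$. Since
\[
\frac1{\nu^{2m}-\lam^{2m}-i0}=\frac1{\nu^{2m}}+\frac{\kappa^{-2m}}{\nu^{2m}-\lam^{2m}-i0},
\]
Lemma \ref{high} gives the asserted formula with $B=-\Omega(N)$ modulo a GOP, where
\[
N(\eta,\xi)=\hat g^1_\xi(\eta)+\kappa^{-2m}\hat g^0_\xi(\eta).
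\]
We split $N$ by the cut-off $\chi(\eta/2\la\xi\ra)$.

\textbf{Step 3. The part $\nu\ge2\la\xi\ra$.} The functions
\[
\frac{1-\chi(\eta/2\la\xi\ra)}{\nu^{2m}-\lam^{2m}},\qquad
\frac{1-\chi(\eta/2\la\xi\ra)}{\nu^{2m}(\nu^{2m}-\lam^{2m})}
\]
are Mikhlin multipliers in $\eta$, uniformly in $\xi$. They remain so after applying $\lam^{|\gamma|}\partial_\xi^\gamma$. They act on $g^1_\xi$ and $\lam^{2m}g^0_\xi$ respectively. By \eqref{g01} and Lemma \ref{high}, Lemma \ref{criterion} (2) applies.

\textbf{Step 4. The part $\nu\le4\la\xi\ra$.} We verify the hypothesis of Lemma \ref{criterion} (1). For $\lam\ge2$ we have $N=\Og(\lam^{-n})$ by Lemma \ref{high}. This suffices, because $\kappa$ is bounded and $d-2m+\ep<0$.

Let $\lam\le2$, so that $\nu$ is bounded. Apply Taylor's formula at $\eta=0$, keeping the terms with $|\alpha|<d$ for $\hat g^1_\xi$ and those with $|\alpha|<d+2m$ for $\hat g^0_\xi$. By Step 1 these terms contribute to $N$
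\[
\Og(\lam^{2m-n}\kappa^{|\alpha|}),\quad0\le|\alpha|<d,\qquad\text{and}\qquad
\Og(\lam^{2m-n}\kappa^{|\alpha|-2m}),\quad d<|\alpha|<d+2m .
\]
All these powers of $\kappa$ lie in $[d-2m+\ep,d-\ep]$. By \eqref{g01} the two remainders contribute
\[
\Og(\lam^{\ep-n/q}\nu^d)=\Og(\lam^{2m-n}\kappa^{d-\ep}\nu^\ep),
\]
which is admissible because $\nu$ is bounded.
\end{proof}

\begin{corollary}\label{suff}
If $q$ is not critical, then $B_q=(1-\Pi_q)W$ satisfies $\|B_qu\|_q\le C\|u\|_q$ for $u\in L^2\cap L^q$. For every $a>0$, $W\chi_{\ge a}(D)$ is a GOP.
\end{corollary}

\begin{proof}
The case $q=2$ is trivial. For $n/q\notin\Z$ both statements follow from Proposition \ref{structure}, since $1-\Pi_q$ annihilates $\Ng_q$ when $q>2$. The other exponents follow by interpolation, because $\Pi_r$ is independent of $r$ near a non-critical $q\ne2$.
\end{proof}

By duality, $B_{p'}^\ast=W^\ast(1-\Pi_{p'}^\ast)$ is bounded on $L^p$ if $p'$ is not critical. Here $\Pi_{p'}^\ast u=\sum_{\psi_j\in L^{p'}}(u,\psi_j)\phi_j$ for $p<2$.

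\subsection{Proof of Theorem \ref{main}}
From now on we write
\[
T=f(H)\Pac,\qquad[f]=\|f(H_0)\|_{p,q}=\|f(H_0)\|_{q',p'} .
\]
Since $H$ and $\phi_j$ are real, $T^\ast\phi_j=\overline{T\phi_j}$. By \eqref{inter}, on $L^2\cap L^p$,
\begin{equation}\label{three}
T=B_qf(H_0)B_{p'}^\ast+\Pi_qT(1-\Pi_{p'}^\ast)+T\Pi_{p'}^\ast .
\end{equation}
Up to constants, the norms of these three terms from $L^p$ to $L^q$ are at most $[f]$, $\sum\|T\phi_j\|_{p'}$ and $\sum\|T\phi_j\|_q$. This is the upper bound.

The two sums are clearly $\lesssim\|T\|_{p,q}$. It remains to show $[f]\le\|T\|_{p,q}$, which we do by the familiar device of translating to infinity. Let $\hat u\in C_0^\infty(\{\xi_2\ne0\})$ and $y=(r,0,\dots,0)$. On the support of $\hat u$ we have $\big|y+t\nabla|\xi|^{2m}\big|\ge c(|r|+|t|)$. Integration by parts and the decay of $V$ give
\[
\|(W-1)\tau_yu\|_2\le\int_{-\infty}^0\|Ve^{-itH_0}\tau_yu\|_2\,dt\to0\qquad(r\to\infty).
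\]
As $W^\ast TW=f(H_0)$, we get $(T\tau_yu_1,\tau_yu_2)\to(f(H_0)u_1,u_2)$ for two such functions. They are dense in $L^2\cap L^p$ and in $L^2\cap L^{q'}$, so $[f]\le\|T\|_{p,q}$. \qed

\subsection{Proof of Theorem \ref{wave} (2)}
By \eqref{elliptic}, $\mathcal H_{pp}\subset L^{p'}$. Let $X\subset L^p$ be the annihilator in question. Each $u\in\Dg$ equals $H_0u_1$ with $u_1\in\Dg$. Both $Wu_1$ and $HWu_1=Wu$ lie in $L^p$, so $Wu_1$ lies in the Sobolev space $W^{2m,p}$. Approximating it there by $C_0^\infty$ functions, we get $(Wu,\psi)=0$ for $\psi\in\Ng_{p'}$. Hence $WL^p\subset X$.

Since $\Pi_{p'}^\ast$ vanishes on $X$, we have $B_{p'}^\ast W=1$ on $\Dg$ and $WB_{p'}^\ast=\Pac=1$ on $X\cap L^2$. The latter space is dense in $X$, which has finite codimension. Thus $B_{p'}^\ast|_X$ is the inverse of $W$. \qed

\section{Completion of the proofs}

\subsection{The functions $W^\ast\phi$}
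For $\phi\in C_0^\infty$ put $\ell_\phi=W^\ast\phi$, and write $\ell_j=\ell_{\phi_j}$. By Corollary \ref{suff},
\begin{equation}\label{tail}
\chi_{\ge a}(D)\ell_\phi\in L^r\qquad(a>0,\ 1<r<\infty).
\end{equation}
By \eqref{stat}, $\hat\ell_\phi(\xi)=(2\pi)^{-n/2}(\phi,e(\cdot,\xi))$. Lemma \ref{expansion}, \eqref{series} and the Taylor expansion of $e_\xi$ show that either $\hat\ell_\phi\in S^\sigma$ for all $\sigma$, or
\[
\hat\ell_\phi(\xi)=\lam^{-j}|\log\lam|^l\big(Z(\xi/\lam)+|\log\lam|^{-1}S^0\big)
\]
near $0$, with integers $j,l$ and a smooth function $Z\ne0$ on the sphere. We call $\lam^{-j}|\log\lam|^l$ the \emph{size} of $\ell_\phi$; in the first case the size is $0$. Sizes are compared as $\lam\to0$. By the Hausdorff--Young inequality,
\begin{equation}\label{HY}
\ell_\phi\in L^{q'},\ \ 2\le q<\infty\quad\Longrightarrow\quad\text{the size of }\ell_\phi\text{ is }o(\lam^{-n/q}).
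\end{equation}

\begin{lemma}\label{lower}
Let $\psi$ be a resonance of order $k$. Let $\phi\in C_0^\infty$ satisfy $\phi\perp\Ng_2$ and $(\phi,\psi)\ne0$. Then the size of $\ell_\phi$ is at least $\lam^{-k}$ if $k<n/2$, and equals $\lam^{-n/2}|\log\lam|^{-1}$ if $k=n/2$.
\end{lemma}

\begin{proof}
The upper bound for $k=n/2$ is \eqref{HY} with $q=2$. Let $\sigma(\lam)$ be the norm of the spectral component of $\phi$ in $\{|H|\le\lam^{2m}\}$. For small $\lam$ it is the $L^2$ norm of $\hat\ell_\phi$ over $|\xi|\le\lam$. Put $\psi^\lam=\chi(\lam x)\psi$. By Lemma \ref{zero}, $\|H\psi^\lam\|_2\le C\lam^{2m+k-n/2}$. Also $\|\psi^\lam\|_2$ is $O(\lam^{k-n/2})$ if $k<n/2$, and $O(|\log\lam|^{1/2})$ if $k=n/2$. A dyadic spectral decomposition gives, for small $\lam$,
\[
|(\phi,\psi)|=|(\phi,\psi^\lam)|\le\sigma(\lam)\|\psi^\lam\|_2
+C\sum_{j\ge1}\frac{\sigma(2^j\lam)}{(2^j\lam)^{n/2-k}}\,2^{j(n/2-k-2m)} .
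\]
Here $n/2-k<2m$, because $k\ge n-2m$. Suppose that the lower bound fails. Then $\sigma(\lam)=o(\lam^{n/2-k})$, and $\sigma(\lam)=O(|\log\lam|^{-3/2})$ if $k=n/2$. By dominated convergence the right side tends to $0$ with $\lam$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wave} (1)]
Sufficiency is Corollary \ref{suff}. Let $q=n/k$ be critical, and choose $\psi_j$ of order $k$. Then $\phi_j\perp\Ng_q$, so $(u,\ell_j)=((1-\Pi_q)Wu,\phi_j)$. If $(1-\Pi_q)W$ were bounded on $L^q$, we would have $\ell_j\in L^{q'}$. Then \eqref{HY} contradicts Lemma \ref{lower}.
\end{proof}

\begin{proposition}\label{size}
If $s\ge1$, the largest of the sizes of the $\ell_j$ is $w(\lam)$.
\end{proposition}

\begin{proof}
For $s=n/2$ this follows from \eqref{HY} and Lemma \ref{lower}. Let $s<n/2$, and choose $q$ with $s-1<n/q<s$. Let $I$ be the set of indices with $\psi_i$ of order $s$, and $J$ the set of indices with $\psi_j\in L^2$. By the definition of $s$, the $\psi_j$, $j\in J$, have order at least $n-s$, and $I\cup J$ indexes a basis of $\Ng_q$. For all other indices $\ell_j=B_q^\ast\phi_j\in L^{q'}$, so the size is $o(\lam^{-s})$.

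Let $\lam$ be small, $\|u\|_2=1$ and $\operatorname{supp}\hat u\subset\{|\xi|\le\lam\}$. Put $c_j=(u,\ell_j)=O(1)$ and $\delta=\lam^{n/2-s}$. By Corollary \ref{suff} and Bernstein's inequality,
\begin{equation}\label{test}
Wu=B_qu+\sum_{j\in I\cup J}c_j\psi_j,\qquad\|Wu\|_2=1,\qquad\|B_qu\|_q\le C\lam^{n/2-n/q}.
\end{equation}
Take $L^2$ norms over $1\le\lam|x|\le2$. By H\"older's inequality, $\sum_{i\in I}c_i\psi_i$ has bounded norm there. The profiles of these $\psi_i$ are linearly independent, so $c_i=O(\delta)$ for $i\in I$. Since $u$ is arbitrary, Lemma \ref{lower} shows that every non-trivial combination of the $\ell_i$, $i\in I$, has size exactly $\lam^{-s}$.

For $j\in J$ let $\psi_j^<$ be the restriction of $\psi_j$ to $\lam|x|<1$. Then
\[
\|\psi_j-\psi_j^<\|_2\le C\delta,\qquad\|\psi_j^<\|_{q'}\le C\lam^{n/q-s},\qquad
(\psi_i,\psi_j^<)=\gamma_{ij}|\log\lam|+O(1)\quad(i\in I).
\]
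Here $\gamma_{ij}$ is the inner product of the two profiles if $\psi_j$ has order $n-s$, and $\gamma_{ij}=0$ otherwise. Pair \eqref{test} with $\psi_j^<$ and use $(Wu,\psi_j)=0$. This gives, uniformly in $u$,
\[
c_j+|\log\lam|\sum_{i\in I}\gamma_{ij}c_i=O(\delta).
\]
Hence $\ell_j$ has size $\lam^{-s}|\log\lam|$ if $\gamma_{ij}\ne0$ for some $i$, and size at most $\lam^{-s}$ otherwise. This proves the proposition when $I\ne\emptyset$.

If $I=\emptyset$, some $\psi_j$ has order $n-s$. Let $r=n/(n-s)\in(1,2)$. Then $W\ell_j=\Pac\phi_j=\phi_j-\psi_j\notin L^r$. Since $W$ is bounded on $L^r$, $\ell_j\notin L^r$. Suppose that its size is $o(\lam^{-s})$. Then its dyadic piece of small frequency $\lam$ is bounded by $C|\log\lam|^{-1}\lam^{n/r}\la\lam x\ra^{-n-1}$. By \eqref{tail} and \eqref{hardy} below we get $\ell_j\in L^r$, a contradiction.
\end{proof}

We can now pass between the $\ell_j$ and $\Phi$. Let $s\ge1$. Near $0$ we have
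\begin{equation}\label{Aj}
\hat\ell_j=w(\lam)A_j(\xi),\qquad A_j=Z_j(\xi/\lam)+|\log\lam|^{-1}S^0,
\end{equation}
where not all $Z_j$ vanish. So for small $a>0$,
\begin{equation}\label{to}
\chi_{\le a}(D)\ell_j=(\chi_{\le a}A_j)(D)\Phi ,
\end{equation}
and $(\chi_{\le a}A_j)(D)$ is a GOP.

Conversely, suppose that $Z_1,\dots,Z_r$ are linearly independent. The matrix $\mathsf G(\lam)$ of the spherical means of $\overline{Z_i}A_j$, $1\le i,j\le r$, tends to an invertible matrix as $\lam\to0$. For small $a$ put
\[
\Theta=P_{rad}\,\theta(D),\qquad\theta(\xi)=\chi_{\le a}(\xi)\sum_i(\mathsf G(\lam)^{-1})_{1i}\overline{Z_i(\xi/\lam)} .
\]
Then $\Theta$ is a GOP which commutes with $f(H_0)$, and
\begin{equation}\label{from}
\Theta\ell_j=\delta_{1j}\,\chi_{\le a}(D)\Phi,\qquad1\le j\le r.
\end{equation}
Note also that $\chi_{\ge a}(D)\Phi\in\Dg$.

\subsection{Proof of Theorem \ref{explicit}}
(1) If $s=0$, all orders are at least $n$. There are no critical exponents, and the orthogonal projection $P_0$ onto $\Ng=\Ng_2$ is a GOP. Since $P_0W=0$, we have $W=(1-P_0)B_q$ for every $q$. So $W$ is a GOP, and \eqref{transfer} follows.

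(2) We have $f(H_0)\ell_j=W^\ast T\phi_j$, and $W^\ast$ is bounded on $L^q$ for $q\ge2$. On the other hand $T\phi_j=B_qf(H_0)\ell_j+\Pi_qT\phi_j$. Hence
\[
\|T\phi_j\|_q\simeq\|f(H_0)\ell_j\|_q+\sum_i|(T\phi_j,\phi_i)| .
\]
Number the basis so that $Z_1\ne0$. By \eqref{tail}, \eqref{to} and \eqref{from} with $r=1$,
\[
[f]+\sum_j\|f(H_0)\ell_j\|_q\simeq[f]+\|f(H_0)\Phi\|_q .
\]
Both relations also hold with $p'$ in place of $q$. Insert them in Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{plane}}
By duality we may assume $q<2$. Then $\Pi_q=0$, and \eqref{three} gives $\|T\|_{p,q}\lesssim[f]+\sum\|T\phi_j\|_q$. For any $c\in\C$,
\[
T\phi_j=W(f(H_0)-c)\ell_j+c\Pac\phi_j .
\]
Zero energy eigenfunctions have order at least $2$, so $\Pac\phi_j\in L^q$. As $W$ is bounded on $L^q$, the upper bound follows from \eqref{tail} and \eqref{to}.

For the lower bound, let $\psi_1,\dots,\psi_r$ be the resonances in our basis. Lemma \ref{lower}, applied to linear combinations of $\phi_1,\dots,\phi_r$, shows that $Z_1,\dots,Z_r$ are linearly independent. We may assume $T\phi_1\in L^q$. The numbers $c_j=(T\phi_1,\psi_j)$ satisfy $|c_j|\lesssim\|T\phi_1\|_q$ and vanish for $j>r$. Thus
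\[
B_{q'}^\ast T\phi_1=f(H_0)\ell_1-\sum_{j\le r}c_j\ell_j .
\]
Apply $\Theta$. By \eqref{from}, $\|(f(H_0)-c_1)\chi_{\le a}(D)\Phi\|_q\lesssim\|T\phi_1\|_q$. The contribution of $\chi_{\ge a}(D)\Phi$ is $\lesssim[f]+|c_1|$. Since $[f]+\|T\phi_1\|_q\lesssim\|T\|_{p,q}$, the proof is complete. \qed

\subsection{Proof of Corollary \ref{rates}}
Let $\tau=t^{-1/2m}$.

(1) The free estimate (see \cite{CSWY2}) is $\|e^{-itH_0}\|_{q',q}\le C\tau^{n-2n/q}$. Since $s>n/q$, a dyadic decomposition gives $\|\chi_{\ge\tau}(D)\Phi\|_{q'}\le C\tau^{n/q}w(\tau)$. Treating $\chi_{\le\tau}(D)\Phi$ by the Hausdorff--Young inequality, we obtain $\|e^{-itH_0}\Phi\|_q\le C\tau^{n/q'}w(\tau)$. This bound and the free one are both $o(\tau^nw(\tau)^2)$.

By \eqref{tail} and \eqref{Aj}, up to an error $O(\tau^{n-2n/q})$,
\[
(e^{-itH}\Pac\phi_i,\phi_j)=\int_0^\infty e^{-it\lam^{2m}}\lam^{n-1}w(\lam)^2\big(z_{ij}+|\log\lam|^{-1}S^0\big)\chi_{\le a}(\lam)\,d\lam,
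\]
where $z_{ij}=\int Z_i\overline{Z_j}\,d\omega$, and $z_{jj}>0$ for some $j$. By integration by parts, the dyadic piece at $\lam$ is $O(\lam^nw(\lam)^2\la\lam/\tau\ra^{-K})$ for every $K$. If $s=n/2$, the integral is therefore $z_{ij}|\log\tau|^{-1}+O(|\log\tau|^{-2})$. If $s<n/2$, divide it by $\tau^nw(\tau)^2$. The quotient converges to $z_{ij}$ times the oscillatory integral
\[
\int_0^\infty e^{-ir^{2m}}r^{n-2s-1}dr=\frac{\Gamma(\gamma)e^{-i\pi\gamma/2}}{2m}\ne0,\qquad\gamma=\frac{n-2s}{2m}.
\]
This gives the lower bound for every $q$. The upper bound follows from Theorem \ref{explicit} for non-critical $q>n/s$, and then for all $q>n/s$ by interpolation.

(2) By duality let $p<2$, and use Theorem \ref{plane}. The norm $\|e^{-tH_0}\|_{p,p}$ does not depend on $t$. The dyadic piece of $(e^{-tH_0}-1)\Phi$ at frequency $\lam$ has $L^p$ norm at most $C\min(1,\lam/\tau)^{2m}\lam^{2/p'}w(\lam)$. The sum is at most $C\tau^{2/p'}w(\tau)=C\tau^{1-2/p}|\log\tau|^{-1}$. Conversely, for every $c$ the Hausdorff--Young inequality gives
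\[
\|(e^{-tH_0}-c)\Phi\|_p\ge\|(e^{-t|\xi|^{2m}}-c)\,w(|\xi|)\|_{L^{p'}(\tau<|\xi|<2\tau)}\ge C^{-1}\tau^{2/p'}w(\tau),
\]
with $C$ independent of $c$ and $t$. \qed

\section{Appendix}

\subsection{An integral inequality}
For $1<q<\infty$ and $\lam$ running over $2^\Z$,
\begin{equation}\label{hardy}
\Big\|\sum_\lam c_\lam\lam^{n/q}\la\lam x\ra^{-n-1}\Big\|_q\le C\|c\|_{\ell^q}.
\end{equation}
Indeed, the $L^q$ norm over $1\le\nu|x|\le2$ is at most $C\sum_\lam|c_\lam|(\lam/\nu)^{n/q}\la\lam/\nu\ra^{-n-1}$, and Young's inequality on $2^\Z$ applies.

\subsection{Proof of Lemma \ref{criterion}}
(2) The dyadic piece $|\xi|\sim\lam$ of the $L^q$-valued kernel $\int F_\xi e^{-iy\xi}d\xi$ has norm at most $C\min(\lam,\lam^{-1})^\ep\lam^{n/q'}\la\lam y\ra^{-n-1}$. These bounds are summable in $L^{q'}(dy)$, and H\"older's inequality applies.

(1) Let $\rho\in C_0^\infty((1/2,2))$ be equal to $1$ near $1$. By hypothesis,
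\[
\frac{(1-\rho(\kappa))N}{\nu^{2m}-\lam^{2m}}=\Og\big(\nu^{-n/q'}\lam^{-n/q}\min(\kappa,\kappa^{-1})^\ep\big).
\]
Decompose dyadically in $\eta$ and $\xi$. The piece with $|\eta|\sim\nu$ and $|\xi|\sim\lam$ has an integral kernel bounded by
\[
C\min(\nu/\lam,\lam/\nu)^\ep\cdot\nu^{n/q}\la\nu x\ra^{-n-1}\cdot\lam^{n/q'}\la\lam y\ra^{-n-1}.
\]
The sum of these bounds factors as $L^q\to\ell^q\to\ell^q\to L^q$. The three maps are bounded by the dual of \eqref{hardy} for $q'$, by Young's inequality, and by \eqref{hardy}.

The remaining part has the Fourier kernel $\lam^{-n}(\kappa-1-i0)^{-1}A(\kappa,\omega,\xi)$, where $\omega=\eta/\nu$ and
\[
A(\kappa,\omega,\xi)=\rho(\kappa)\frac{\kappa-1}{\kappa^{2m}-1}\,\lam^{n-2m}N(\kappa\lam\omega,\xi).
\]
Let $\rho_1\in C_0^\infty((1/4,4))$ be equal to $1$ on $[1/2,2]$. Expand $A$ in spherical harmonics $Y_l(\omega)$ and in a Fourier series in $\log\kappa\in(-\pi,\pi)$:
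\[
A=\rho_1(\kappa)\sum_{l,j}Y_l(\omega)\,\nu^{ij}\,\lam^{-ij}a_{lj}(\xi).
\]
The Mikhlin constants of $Y_l(\omega)\nu^{ij}$ and $\lam^{-ij}$ grow polynomially in $(l,j)$, with a degree depending only on $n$. Those of $a_{lj}$ decay like any prescribed power if $L=L(n)$ is large enough. So it suffices to treat the operator $K$ with Fourier kernel $\lam^{-n}\rho_1(\kappa)(\kappa-1-i0)^{-1}$. In polar coordinates,
\[
Ku(x)=|\mathbb S^{n-1}|\int_0^\infty\frac{\rho_1(\kappa)\kappa^{n-1}}{\kappa-1-i0}\,(P_{rad}u)(\kappa x)\,d\kappa .
\]
Operators of this type appear in \cite{RT} and \cite[\S2]{GY}. Conjugate by $|x|^{n/q}$ and pass to the variable $\log|x|$. On radial functions $K$ then becomes convolution on $\R$ with a distribution $\beta(\sigma)(\sigma+i0)^{-1}$, where $\beta\in C_0^\infty(\R)$. This is bounded on $L^q(\R)$, because the truncated Hilbert transform is. \qed

\begin{thebibliography}{99}
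\bibitem{Ag} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975), 151--218.
\bibitem{CMY} H. Cheng, C. Miao and X. Yao, Endpoint mapping properties of wave operators for Schr\"odinger operators in dimensions $n\ge3$, arXiv:2610.00869.
\bibitem{CSWY1} H. Cheng, A. Soffer, Z. Wu and X. Yao, The $L^p$-boundedness of wave operators for higher order Schr\"odinger operator with zero singularities in low odd dimensions, preprint.
\bibitem{CSWY2} H. Cheng, A. Soffer, Z. Wu and X. Yao, The $L^p$-boundedness of wave operators for higher order Schr\"odinger operator with zero singularities in low even dimensions, arXiv:2611.35476.
\bibitem{CD} T. J. Christiansen and K. Datchev, Low energy resolvent expansions in dimension two, arXiv:2312.13446.
\bibitem{DS} E. B. Davies and B. Simon, $L^p$ norms of non-critical Schr\"odinger semigroups, J. Funct. Anal. 102 (1991), 95--115.
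\bibitem{EG} M. B. Erdo\u gan and W. R. Green, The $L^p$-continuity of wave operators for higher order Schr\"odinger operators, Adv. Math. 404 (2022); arXiv:2107.09620.
\bibitem{EGL} M. B. Erdo\u gan, W. R. Green and K. LaMaster, $L^p$ boundedness of wave operators for higher order Schr\"odinger operators with threshold eigenvalues, arXiv:2506.16378.
\bibitem{FSWY} H. Feng, A. Soffer, Z. Wu and X. Yao, Decay estimates for higher order elliptic operators, Trans. Amer. Math. Soc. 373 (2020); arXiv:1904.12275.
\bibitem{GY} A. Galtbayar and K. Yajima, The $L^p$-boundedness of wave operators for 4-th order Schr\"odinger operators on $\R^2$, I. Regular case, arXiv preprint, April 2025.
\bibitem{GG1} M. Goldberg and W. R. Green, The $L^p$ boundedness of wave operators for Schr\"odinger operators with threshold singularities, Adv. Math. 303 (2016); arXiv:1508.06300.
\bibitem{GG2} M. Goldberg and W. R. Green, On the $L^p$ boundedness of the wave operators for fourth order Schr\"odinger operators, Trans. Amer. Math. Soc. 374 (2021).
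\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators II, Springer, 1983.
\bibitem{JN} A. Jensen and G. Nenciu, A unified approach to resolvent expansions at thresholds, Rev. Math. Phys. 13 (2001), 717--754.
\bibitem{LSY} P. Li, A. Soffer and X. Yao, Decay estimates for fourth-order Schr\"odinger operators in dimension two, J. Funct. Anal. 284 (2023).
\bibitem{MS} J. M\"uller and A. Strohmaier, The theory of Hahn meromorphic functions, a holomorphic Fredholm theorem and its applications, arXiv:1205.0236.
\bibitem{Mu} M. Murata, Asymptotic expansions in time for solutions of Schr\"odinger-type equations, J. Funct. Anal. 49 (1982), 10--56.
\bibitem{Pe} J. C. Peral, $L^p$ estimates for the wave equation, J. Funct. Anal. 36 (1980), 114--145.
\bibitem{RT} S. Richard and R. Tiedra de Aldecoa, New expressions for the wave operators of Schr\"odinger operators in $\R^3$, Lett. Math. Phys. 103 (2013), 1207--1221.
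\bibitem{Y1} K. Yajima, The $W^{k,p}$-continuity of wave operators for Schr\"odinger operators, J. Math. Soc. Japan 47 (1995), 551--581.
\bibitem{Y2} K. Yajima, Remarks on $L^p$-boundedness of wave operators for Schr\"odinger operators with threshold singularities, Doc. Math. 21 (2016); arXiv:1602.07037.
\bibitem{Y3} K. Yajima, The $L^p$-boundedness of wave operators for two dimensional Schr\"odinger operators with threshold singularities, arXiv:2008.07906.
\end{thebibliography}

\end{document}
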